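\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ldss}{\mathcal{L}(s',s)}
\newcommand{\lstars}{\mathcal{L}^*(s)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\wt}{\operatorname{wt}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exam}[Th]{Example}

\title{{\sc A Gelfand--Naimark theorem for nuclear Fr\'echet algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s$ be the space of rapidly decreasing sequences and let $\lstars$ be the multiplier algebra of the algebra $\ldss$ of smooth operators. We prove that a Fr\'echet ${}^*$-algebra is isomorphic to a closed ${}^*$-subalgebra of $\lstars$ consisting of bounded operators if and only if it is nuclear and has a dominating $C^*$-norm. We also characterize all closed ${}^*$-subalgebras of $\ldss$, and we show that every nuclear locally $m$-convex Fr\'echet algebra with the property (DN) is a closed subalgebra of an algebra whose underlying space is $s$. We assume neither commutativity, nor a basis, nor the property $(\Omega)$.
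\end{abstract}

\maketitle

\section{Introduction}

The algebra $\ldss$ of rapidly decreasing matrices is the smooth counterpart of the algebra of compact operators. Its multiplier algebra $\lstars$, the maximal $O^*$-algebra on $s$, is the counterpart of $\cL(\ell_2)$ (see Doma\'nski \cite{Dom}, Cia\'s and Piszczek \cite{CP}, Schm\"udgen \cite{Sch}). Two classical theorems suggest that these algebras should be universal in some sense. By the Gelfand--Naimark theorem, $\cL(\ell_2)$ contains every separable $C^*$-algebra. By a theorem of Vogt \cite{V1}, the closed subspaces of $s$ are precisely the nuclear Fr\'echet spaces with a dominating norm. One is thus led to ask which Fr\'echet ${}^*$-algebras embed into $\ldss$ and into $\lstars$.

The closest earlier results are due to Cia\'s:
\begin{itemize}
\item closed commutative ${}^*$-subalgebras of $\ldss$ are K\"othe algebras \cite{C1}, and the K\"othe algebras which occur are determined in \cite{C3};
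\item such a subalgebra embeds into the algebra $s$ exactly when it has the property $(\Omega)$, and this property may fail \cite{C2};
\item a unital Fr\'echet ${}^*$-algebra whose underlying space is a nuclear power series space of infinite type embeds into $\lstars$ if it has a dominating Hilbert norm with $(xy,z)=(y,x^*z)$. For commutative algebras of this kind the converse holds \cite{C4}.
\end{itemize}
The last result is presented in \cite{C4} as a step towards a Gelfand--Naimark theorem. By the theorem of Dronov and Kaplitskii \cite{DK} (see also \cite{V3}), its assumption on the underlying space amounts to nuclearity together with $(\Omega)$. But $(\Omega)$ does not pass to closed subalgebras, as \cite{C2} shows, so it cannot appear in a characterization.

Our main result (Theorem \ref{th_GN}) is a Gelfand--Naimark theorem free of this assumption.
\begin{quote}
\emph{A Fr\'echet ${}^*$-algebra is isomorphic to a closed ${}^*$-subalgebra of $\lstars$ consisting of bounded operators if and only if it is nuclear and has a dominating $C^*$-norm.}
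\end{quote}
For locally $m$-convex algebras the words ``consisting of bounded operators'' can be dropped. Adding one inequality to the two conditions, we obtain a characterization of all closed ${}^*$-subalgebras of $\ldss$ (Theorem \ref{th_smooth}). Finally, Vogt's theorem itself remains true for algebras: a locally $m$-convex Fr\'echet algebra which embeds into $s$ as a space embeds as an algebra into $s$ equipped with a suitable multiplication (Theorem \ref{th_Vogt}). We do not characterize the algebras which are not locally $m$-convex and embed into $\lstars$ only as algebras of unbounded operators.

The difficulty is that, without $(\Omega)$, the algebra has no natural module isomorphic to $s$. We construct one from products of finitely many elements approximating the zero neighbourhoods. Linear combinations of such products may cancel in an uncontrolled way. To prevent this we replace each factor by a variable ranging over a small operator ball around it; the smoother the factor, the smaller the ball. The resulting polynomials satisfy inequalities of Jackson and Bernstein type, from which the topology of the algebra can be recovered.

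Approximation spaces and the Bernstein--Walsh inequality are classical tools. Encoding a topology by small perturbations is also the idea behind the orthonormal sequences constructed in \cite{C2,C3}. Reading off coefficients from block triangular matrices is a standard device of noncommutative function theory \cite{KV}.

Section \ref{sec_approx} contains the linear part of the argument. The three theorems are proved in Sections \ref{sec_smooth}, \ref{sec_GN} and \ref{sec_Vogt}.

\section{Notation and terminology}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. All spaces are complex. Multiplication in a \emph{Fr\'echet algebra} is jointly continuous, and involutions are continuous. Such an algebra is \emph{locally $m$-convex} if its topology is given by submultiplicative seminorms; this is assumed only where stated. Isomorphisms and embeddings are topological and need not be unital. The algebra $A$ with a new unit adjoined is denoted by $A^+$.

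The singular values of a compact operator $x$ are $\sigma_1(x)\ge\sigma_2(x)\ge\ldots$. The letter $C$ denotes constants which may depend on the indices of the norms involved and may change from line to line. We fix the numbers
\[\lambda_0:=4,\qquad\lambda_{n+1}:=\lambda_n^2.\]
For unexplained notions we refer to \cite{MeV}.

\section{Preliminaries}

\paragraph{\textsc{The space $s$ and its operator algebras}.}
Let $(e_j)$ be the unit vector basis of $\ell_2$ and let $Ne_j:=je_j$. The space $s$ carries the norms $|\xi|_q:=\|N^q\xi\|_{\ell_2}$, which are logarithmically convex in $q$. The algebra $\ldss\subset\cL(\ell_2)$ carries the norms $\|N^qxN^q\|$. An equivalent system is $\sup_{j,k}|x_{jk}|\max\{j,k\}^q$.

We give $\cL(s)$ the topology of uniform convergence on bounded sets. It is nuclear, being isomorphic to $s'\widehat\otimes s$. The ${}^*$-algebra $\lstars$ consists of those $x\in\cL(s)$ which have an adjoint $x^*\in\cL(s)$ with respect to the scalar product of $\ell_2$. Its seminorms are
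\[p_{q,B}(x):=\sup_{\xi\in B}\max\{|x\xi|_q,|x^*\xi|_q\},\qquad q\in\N_0,\quad B\subset s\text{ bounded}.\]

\paragraph{\textsc{Dominating norms}.}
A continuous norm $\|\cdot\|$ on a metrizable locally convex space is \emph{dominating} if for every continuous seminorm $p$ there is a continuous seminorm $p'$ with $p^2\le\|\cdot\|\,p'$. The \emph{property} (DN) means that such a norm exists. By iteration, for every $p$ and $\theta\in(0,1)$ there is $p'$ with $p\le\|\cdot\|^{1-\theta}p'^{\,\theta}$. A continuous norm stronger than a dominating one is dominating.

The following lemma gives the easy halves of Theorems \ref{th_GN} and \ref{th_Vogt} (compare \cite{C4}).

\begin{Lem}\label{lem_nec}
\begin{enumerate}[\upshape(i)]
\item Every Fr\'echet subspace of $\cL(s)$ or of $\lstars$ is nuclear and has {\upshape(DN)}.
\item A Fr\'echet ${}^*$-subalgebra $A$ of $\lstars$ which consists of bounded operators, or is locally $m$-convex, has a dominating $C^*$-norm.
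\end{enumerate}
\end{Lem}
\begin{proof}
(i) Both spaces embed into the nuclear space $\cL(s)\times\cL(s)$. The topology of a metrizable subspace of $\lstars$ involves only countably many bounded subsets of $s$, and these are absorbed by a single bounded set $B$. Hence $(p_{q,B})_q$ is a fundamental sequence, and $p_{q,B}^2\le p_{0,B}\,p_{2q,B}$. The case of $\cL(s)$ is the same.

(ii) If $A\subset\cL(\ell_2)$, the operator norm is continuous by the closed graph theorem, and it is stronger than $p_{0,B}$.

If $A$ is locally $m$-convex, take a continuous submultiplicative ${}^*$-invariant seminorm $\nu\ge p_{0,B}$. Let $\xi\in B$, let $\eta\in A^+\xi$ be a unit vector and let $x\in A$. Then
\[\|x\eta\|^2\le\big\langle(x^*x)^{2^k}\eta,\eta\big\rangle^{2^{-k}}\le C_\eta^{2^{-k}}\nu(x)^2\]
for all $k$, so $\|x\eta\|\le\nu(x)$. Therefore $\sup_{\xi\in B}\|x|_{A^+\xi}\|$ is a continuous $C^*$-seminorm, and it is stronger than $p_{0,B}$.
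\end{proof}

\paragraph{\textsc{Standard facts}.}
We shall use the following results.
\begin{enumerate}[(F1)]
\item (Auerbach) A finite-dimensional normed space has a basis of unit vectors whose coefficient functionals have norm one.
\item (Krein, Krasnosel'skii and Milman) If $F,G$ are finite-dimensional subspaces of a normed space and $\dim F>\dim G$, then some unit vector of $F$ has distance one from $G$.
\item (Polar decomposition) For each functional $\varphi$ of norm one on a $C^*$-algebra there is a state $\omega$ with $|\varphi(b)|^2\le\omega(b^*b)$ for all $b$.
\item (Alexander \cite{Al}) If $\fA$ is a $C^*$-algebra and the map $y\mapsto xyx$ is compact on $\fA$ for every $x\in\fA$, then $\fA$ is a $c_0$-sum of algebras $\mathcal K(H_i)$ of all compact operators on Hilbert spaces.
\end{enumerate}

\section{Gradings and approximation spaces}\label{sec_approx}

In this section $X$ is a metrizable locally convex space with a dominating norm $\|\cdot\|=\|\cdot\|_0$.

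\begin{Def}
We say that $X$ has \emph{small widths} if for every continuous seminorm $p$ and every $r\in\N$ there is a zero neighbourhood $U$ with the following property. For each $k\in\N$ there are $f_1,\ldots,f_k\in X$ with $p(f_i)\le1$ such that every $x\in U$ satisfies
\begin{equation}\label{eq_width}
\Big\|x-\sum_{i=1}^kc_if_i\Big\|\le k^{-r}\quad\text{for some scalars with }|c_i|\le1.
\end{equation}
\end{Def}

It is enough to have $Ck^{-r}$ in \eqref{eq_width}, since $U$ can be shrunk.

\begin{Lem}
If $X$ is nuclear, then it has small widths.
\end{Lem}
\begin{proof}
Take a continuous Hilbert norm $h\ge\max\{p,\|\cdot\|\}$. Composing $2r$ Hilbert--Schmidt linking maps and rescaling, we find a continuous Hilbert norm $h'$ such that the canonical map from the $h'$-completion to the $h$-completion has singular values at most $i^{-r}$. Let $U$ be the unit ball of $h'$. Truncate the Schmidt expansion after $k$ terms, and approximate each of its $k$ orthonormal vectors within $k^{-r-1}$ by some $f_i\in X$ with $h(f_i)\le1$.
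\end{proof}

Suppose that $X$ has small widths. We choose inductively a fundamental sequence of norms
\[\|\cdot\|_0\le\|\cdot\|_{1/2}\le\|\cdot\|_1\le\|\cdot\|_{3/2}\le\ldots\]
with closed unit balls $U_r$, such that for integers $r$ the following conditions hold.
\begin{enumerate}[(G1)]
\item $\|x\|_r\le\|x\|^{1-\theta_r}\|x\|_{r+1/2}^{\theta_r}$, where $\theta_r:=1/(2r+20)$.
\item For $r,k\in\N$ there are $f_1,\ldots,f_k\in U_r$ such that \eqref{eq_width} holds for all $x\in U_{r+1}$.
\item If $X$ is a Fr\'echet algebra, then $\|xyz\|_{r+1/2}\le\|x\|_{r+1}\|y\|_{r+1}\|z\|_{r+1}$.
\end{enumerate}
We call such a sequence a \emph{grading}. Each condition only requires the next norm to be large enough. Hence, in a locally $m$-convex algebra, all norms of positive index can be taken submultiplicative. Note that (G1) implies $\|x\|_r^2\le\|x\|\,\|x\|_{r+1}$.

\begin{Lem}\label{lem_recover}
Let $x,a_n\in X$, $q\in\N_0$ and $K\ge1$.
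\begin{enumerate}[\upshape(i)]
\item If $\|x-a_n\|\to0$ and $\|a_n\|_{q+1}\le K$ for all $n$, then $\|x\|_q\le K$.
\item If $\|x-a_n\|\le\lambda_n^{-4}$ and $\|a_n\|_{q+2}\le K\lambda_n$ for all $n\in\N_0$, then $\|x\|_q\le5K$.
\end{enumerate}
\end{Lem}
\begin{proof}
In (i) we have $\|x-a_n\|_q^2\le\|x-a_n\|(\|x\|_{q+1}+K)\to0$. In (ii) we have $\|a_{n+1}-a_n\|_{q+1}^2\le4K\lambda_n^{-2}$. Hence $\|a_n\|_{q+1}\le4K+2\sqrt K\sum_m\lambda_m^{-1}\le5K$, and (i) applies.
\end{proof}

By a \emph{filtration} in a Banach space $\fB$ we mean a sequence of subspaces $W_0\subset W_1\subset\ldots$ with $\dim W_n\le\lambda_n^4$. Its \emph{approximation space} is the Fr\'echet space
\[S:=\Big\{b\in\fB:[b]_p:=\|b\|+\sup_{n}\lambda_n^p\dist(b,W_n)<\infty\text{ for all }p\in\N_0\Big\}.\]
Since $[b]_p^2\le4\|b\|\,[b]_{2p}$, the norm of $\fB$ is dominating on $S$.

\begin{Lem}\label{lem_filtration}
Let $(W_n)$ be a filtration in $\fB$.
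\begin{enumerate}[\upshape(i)]
\item If $\fB$ is a Hilbert space, then there are $I\subset\N$ and a unitary $J\colon\overline{\bigcup_nW_n}\to\ell_2(I)$ which maps $S$ isomorphically onto $s(I):=s\cap\ell_2(I)$.
\item Let $h\le\|\cdot\|$ be a seminorm on $\fB$ with $\|w\|\le\lambda_n^5h(w)$ for $w\in W_n$, $n\in\N_0$. Then $S$ is canonically isomorphic to the approximation space of $(W_n)$ in the Banach space associated with $h$.
\item There is a Hilbert seminorm $h\le\|\cdot\|$ on $\fB$ such that
\[\|w\|\le2^{1+n/2}(\dim W_n)\,h(w)\le\lambda_n^5h(w)\quad\text{for }w\in W_n.\]
If $\fB$ is a $C^*$-algebra and $\fA$ is a separable $C^*$-subalgebra, we can take $h(b)=\omega(b^*b)^{1/2}$ for a positive functional $\omega$ which is faithful on $\fA$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Send an orthonormal basis of $W_n\ominus W_{n-1}$ (where $W_{-1}:=0$) to distinct vectors $e_j$ with $\lambda_n^4<j\le2\lambda_n^4$. Clearly $[b]_p\le2|Jb|_p$. For $n\ge1$ the component of $b$ in $W_n\ominus W_{n-1}$ has norm at most $\lambda_n^{-4p-1}[b]_{8p+2}$. Hence $|Jb|_p\le C[b]_{8p+2}$.

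(ii) The canonical map is continuous, so it suffices to show that it is bijective. Let $b\in S$ and $h(b)=0$. Choose $w_n\in W_n$ with $\|b-w_n\|\le C\lambda_n^{-6}$. Then $\|w_n\|\le\lambda_n^5h(w_n)\to0$, so $b=0$. For surjectivity, let $w_n\in W_n$ be best $h$-approximations of an element of the second space. For every $p$,
\[\|w_{n+1}-w_n\|\le\lambda_{n}^{10}h(w_{n+1}-w_n)=O(\lambda_n^{-p}),\]
so $(w_n)$ converges to a preimage in $S$.

(iii) Extend the coefficient functionals of an Auerbach basis of $W_n$ to functionals $\varphi_{n,j}$ of norm one on $\fB$, where $j\le d_n:=\dim W_n$. On $W_n$ we have $\|w\|^2\le d_n\sum_j|\varphi_{n,j}(w)|^2$. So we may put
\[h(b)^2:=\sum_{n:\,d_n>0}2^{-n-2}d_n^{-1}\sum_j|\varphi_{n,j}(b)|^2.\]
In a $C^*$-algebra replace $|\varphi_{n,j}(b)|^2$ by $\omega_{n,j}(b^*b)$ as in (F3), and add $\frac12\omega'(b^*b)$ for a state $\omega'$ which is faithful on $\fA$.
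\end{proof}

All our filtrations are built from the same data. A \emph{letter} is a triple $g=(m,r,i)$ of natural numbers with $r\le m$ and $i\le\lambda_m$. We call $m$ its \emph{level} and $r$ its \emph{regularity}. For fixed $m$ and $r$, let $f_g\in U_r$ be the elements given by (G2) for $k=\lambda_m$, and put
\[\varepsilon_g:=\lambda_m^{-r}.\]
There are at most $\lambda_n^2$ letters of level at most $n$.

We first use these data to prove an isometric form of Vogt's theorem. For power series spaces such a result is due to Vogt \cite{V2}.

\begin{Prop}\label{prop_linear}
Let $X$ have small widths and let its dominating norm be a Hilbert norm, with completion $H$. Then there is a linear isometry $J\colon H\to\ell_2$ whose restriction to $X$ is an embedding into $s$.
\end{Prop}
\begin{proof}
Let $\Gamma$ be the set of letters. In $H\oplus\ell_2(\Gamma)$ put $\tilde f_g:=f_g\oplus\varepsilon_ge_g$, and let $W_n$ be spanned by the $\tilde f_g$ of level at most $n$. Let $P$ be the projection onto $H$. By Lemma \ref{lem_filtration}(i), it suffices to show that the norms $[\cdot]_p$ define the topology of $X$. They are continuous on $X$, because (G2) gives $\dist(x,W_n)\le2\lambda_n^{1-r}$ for $x\in U_{r+1}$ and $n\ge r$.

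We claim that if $w=\sum c_g\tilde f_g\in W_n$ involves only letters of regularity greater than $\rho$, then
\begin{equation}\label{eq_bern_lin}
\|Pw\|_\rho\le\lambda_n\|w\|.
\end{equation}
This is trivial for $\rho\ge n$, and we use downward induction on $\rho$. Write $w=w'+w''$, where $w'$ collects the terms of regularity $\rho+1$. Since $\varepsilon_g|c_g|\le\|w\|$, the moduli of the coefficients of $w'$ add up to at most $\lambda_n^{\rho+3}\|w\|$. Hence $\|w''\|\le3\lambda_n^{\rho+3}\|w\|$, and by the inductive hypothesis
\[\|Pw\|_{\rho+1}\le\lambda_n^{\rho+3}\|w\|+\lambda_n\|w''\|\le\lambda_n^{\rho+5}\|w\|.\]
As $\|Pw\|\le\|w\|$, condition (G1) yields \eqref{eq_bern_lin}.

Now fix $q$, put $\rho:=q+2$ and $p:=\rho+7$, and let $x\in X$ satisfy $[x]_p\le1$. Choose $w_n\in W_n$ with $\|x-w_n\|\le\lambda_n^{-p}$. Since $x\in H$, the coefficients of $w_n$ of regularity at most $\rho$ are bounded by $\lambda_n^{\rho-p}$. Deleting these terms, we obtain $w_n'$ with $\|x-w_n'\|\le\lambda_n^{-4}$, and so $\|w'_n\|\le2$. By \eqref{eq_bern_lin} and Lemma \ref{lem_recover}(ii) applied to $a_n:=Pw_n'$, we get $\|x\|_q\le10$.
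\end{proof}

\section{Closed ${}^*$-subalgebras of $\ldss$}\label{sec_smooth}

\begin{Th}\label{th_smooth}
For a Fr\'echet ${}^*$-algebra $A$ with a fundamental sequence of seminorms $(\|\cdot\|_q)$ the following assertions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $A$ is isomorphic to a closed ${}^*$-subalgebra of $\ldss$;
\item $A$ is nuclear and has a dominating $C^*$-norm $\|\cdot\|$ such that
\begin{equation}\label{eq_sandwich}
\forall q\;\exists r\;\exists C\;\forall x,y,z\in A\qquad\|xyz\|_q\le C\|x\|_r\|y\|\,\|z\|_r.
\end{equation}
\end{enumerate}
\end{Th}

We begin with some consequences of (ii). Fix a grading of $A$, and let $\fA$ be the completion of $(A,\|\cdot\|)$. For $x,z\in A$ the map $y\mapsto xyz$ sends $\fA$ continuously into $A$, and \eqref{eq_sandwich} remains true for $y\in\fA$. Bounded subsets of $A$ are relatively compact, so this map is compact on $\fA$. By density and (F4), we may assume that $\fA$ is the $c_0$-sum of the algebras $\mathcal K(H_i)$, acting on $H=\bigoplus_iH_i$.

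Let $P_i$ be the projection onto $H_i$. For $\xi,\eta\in H$ put
\[\xi\odot\eta:=\sum_i\langle\cdot,P_i\eta\rangle P_i\xi\in\fA.\]
Then $\|\xi\odot\eta\|\le\|\xi\|\,\|\eta\|$ and $(x\xi)\odot(z\eta)=x(\xi\odot\eta)z^*$ for $x,z\in\fA$.

Let $V_r\subset H$ be the closed absolutely convex hull of $\{x\eta:x\in U_r,\ \|\eta\|\le1\}$. Its gauge $\gamma_r$ is lower semicontinuous on $H$, and $\gamma_r\ge\|\cdot\|$. We equip the dense subspace $X:=\lin(AH)$ with the norms $\gamma_r$. For $\xi,\eta\in X$ we have $\xi\odot\eta\in A$, and
\begin{equation}\label{eq_odot}
\forall q\;\exists r\;\exists C\;\forall\xi,\eta\in X\qquad\|\xi\odot\eta\|_q\le C\gamma_r(\xi)\gamma_r(\eta).
\end{equation}
Indeed, on the absolutely convex hull this follows from \eqref{eq_sandwich}, and Lemma \ref{lem_recover}(i) allows us to pass to the closure.

\begin{Lem}\label{lem_singular}
For every $p\in\N$ there are $r$ and $C$ such that $\sigma_k(x)\le Ck^{-p}\|x\|_r$ for all $x\in A$ and $k\in\N$.
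\end{Lem}
\begin{proof}
Choose $r$ so that $\|xyx^*\|_{2p+1}\le C\|y\|$ for $x\in U_r$ and $y\in\fA$. Let $x\in U_r$ and $\sigma:=\sigma_{k+1}(x)>0$. Take orthonormal eigenvectors $\eta_1,\ldots,\eta_{k+1}$ for the largest eigenvalues of $x^*x$, each lying in some $H_i$. On $Z:=\lin\{\eta_j\odot\eta_j\}$ we have $\|xyx^*\|\ge\sigma^2\|y\|$. Thus the ball of radius $\sigma^2$ in the $(k+1)$-dimensional space $xZx^*$ lies in $CU_{2p+1}$. By (G2), it lies within $Ck^{-2p}$ of a space of dimension at most $k$. Now (F2) gives $\sigma^2\le Ck^{-2p}$.
\end{proof}

\begin{Lem}\label{lem_X}
The norm of $H$ is dominating on $X$, and $X$ has small widths.
\end{Lem}
\begin{proof}
Fix $q$. By \eqref{eq_odot} and Lemma \ref{lem_singular}, there is $r$ such that
\[\|\xi\odot\xi\|_{q+1}\le C\quad\text{and}\quad\sigma_j(\xi\odot\xi)\le Cj^{-2}\qquad\text{for }\xi\in X\cap V_r.\]
Take such a $\xi$. For $k\in\N_0$ let $I_k:=\{i:2^{-k-1}<\|P_i\xi\|\le2^{-k}\}$ and $\xi_k:=\sum_{i\in I_k}P_i\xi$. The projection $\sum_{i\in I_k}P_i$ commutes with $A$, so $\xi_k\in X\cap V_r$. The numbers $\|P_i\xi\|^2$ are the singular values of $\xi\odot\xi$. Hence $|I_k|\le C2^k$, and so
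\[\|\xi_k\|\le\min\{\|\xi\|,C2^{-k/2}\}\le C2^{-k/4}\|\xi\|^{1/2}.\]
Put $x_k:=\xi_k\odot\xi_k$. Then $\|x_k\|\le4^{-k}$, so $\|x_k\|_q\le C4^{-15k/16}$ by (G1). Moreover, $\xi_k=x_k\eta_k$, where $\eta_k:=\sum_{i\in I_k}\|P_i\xi\|^{-2}P_i\xi$ has norm at most $4^{k+1}\|\xi_k\|$. Therefore
\[\gamma_q(\xi)\le\sum_k\|x_k\|_q\|\eta_k\|\le C\sum_k2^{k/8}2^{-k/4}\|\xi\|^{1/2}\le C\|\xi\|^{1/2}.\]
By homogeneity, $\gamma_q^2\le C\|\cdot\|\gamma_r$ on $X$.

Next fix $q$ and $p$. Choose $r\ge\max\{q,2p\}$ so that $\sigma_k(f)\le Ck^{-2p-1}$ for $f\in U_r$. Take $f_1,\ldots,f_k\in U_r$ from (G2). Let $\eta_{i1},\ldots,\eta_{ik}$ be the first $k$ right singular vectors of $f_i$, completed by zeros if necessary. The closed absolutely convex set
\[\Big\{\sum_{i,j\le k}c_{ij}f_i\eta_{ij}+\zeta:\ |c_{ij}|\le1,\ \|\zeta\|\le Ck^{-2p}\Big\}\]
contains $x\eta$ for all $x\in U_{r+1}$ and $\|\eta\|\le1$, so it contains $V_{r+1}$. The $k^2$ vectors $f_i\eta_{ij}$ lie in $X\cap V_q$. This proves the second assertion.
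\end{proof}

\begin{proof}[Proof of Theorem \ref{th_smooth}]
(i)$\Rightarrow$(ii): The space $\ldss$ is nuclear, the operator norm is dominating on it \cite[Prop.~3.2]{C1}, and $\|N^qxyzN^q\|\le\|N^qx\|\,\|y\|\,\|zN^q\|$.

(ii)$\Rightarrow$(i): By Lemma \ref{lem_X} and Proposition \ref{prop_linear}, there is an isometry $J\colon H\to\ell_2$ which embeds $X$ into $s$. The map $\pi(x):=JxJ^*$ is an injective ${}^*$-homomorphism. For every $p$ there is $r$ such that
\[\|N^p\pi(x)\|\le C\sup_{\|\eta\|\le1}\gamma_r(x\eta)\le C\|x\|_r.\]
Applying this also to $x^*$, we see that $\pi\colon A\to\ldss$ is continuous.

To estimate $\pi^{-1}$, fix $q$. By \eqref{eq_odot}, there is $p\in\N$ with $\|\xi\odot\xi\|_{q+1}\le C|J\xi|_p^2$ on $X$. It suffices to bound $\|x\|_q$ for self-adjoint $x\in A$ with $\|N^{4p}\pi(x)\|\le1$. Write $x=\sum_k\mu_k\,\xi_k\odot\xi_k$, where the $\xi_k$ are orthonormal eigenvectors, each lying in some $H_i$, and $|\mu_k|=\sigma_k(x)>0$.

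Since $\pi(x)$ is the product of $N^{-4p}$ and a contraction, $|\mu_k|\le k^{-4}$. Also $\xi_k=\mu_k^{-1}x\xi_k\in X$ and $|J\xi_k|_{4p}\le|\mu_k|^{-1}$, whence $|J\xi_k|_p\le|\mu_k|^{-1/4}$. Thus
\[\sum_k\|\mu_k\,\xi_k\odot\xi_k\|_{q+1}\le C\sum_k|\mu_k|^{1/2}\le C,\]
and $\|x\|_q\le C$ by Lemma \ref{lem_recover}(i). So $\pi$ is an embedding, and its range is closed because $A$ is complete.
\end{proof}

\section{Closed ${}^*$-subalgebras of $\lstars$}\label{sec_GN}

\begin{Th}\label{th_GN}
For a Fr\'echet ${}^*$-algebra $A$ the following assertions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $A$ is nuclear and has a dominating $C^*$-norm;
\item $A$ is isomorphic to a closed ${}^*$-subalgebra of $\lstars$ consisting of operators bounded on $\ell_2$.
\end{enumerate}
The isomorphism can be chosen to carry any given dominating $C^*$-norm to the operator norm. If $A$ is locally $m$-convex, then these assertions are also equivalent to
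\begin{enumerate}
\item[\upshape(iii)] $A$ is isomorphic to a closed ${}^*$-subalgebra of $\lstars$.
\end{enumerate}
\end{Th}

The proof rests on Lemmas \ref{lem_growth} and \ref{lem_bernstein} and on Proposition \ref{prop_module}, which do not use the involution. Let $A$ be a unital nuclear Fr\'echet algebra which is a unital subalgebra of $\cL(E)$ for a Banach space $E$. Assume that the operator norm $\|\cdot\|$ is a dominating norm on $A$. Fix a grading and the elements $f_g$. From now on we keep only the letters $g=(m,r,i)$ with
\begin{equation}\label{eq_unit}
\|1\|_r\le\lambda_m.
\end{equation}
For each $r$ this discards finitely many levels. Put
\[Y:=\{y=(y_g)_g:\ y_g\in\cL(E),\ \|y_g-f_g\|\le\varepsilon_g\},\qquad\fB:=\ell_\infty(Y,\cL(E)).\]
We identify $A$ with an algebra of constant functions in $\fB$. A noncommutative polynomial $w$ in the letters, with scalar coefficients, defines an element $y\mapsto w(y)$ of $\fB$, whose norm we denote by $\|w\|$. At the point $f=(f_g)\in Y$ it takes a value $w(f)\in A$.

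Call a word \emph{ordered} if the levels of its letters strictly decrease from left to right. Let $W_n$ be the span of all ordered words in letters of level at most $n$, including the empty word $1$. Then
\[\dim W_n\le\prod_{m=1}^n(1+m\lambda_m)\le\lambda_n^4.\]
The \emph{class} of the letter $(m,r,i)$ is the number $m+r$.

\begin{Lem}\label{lem_growth}
Let $w\in W_n$, $x\in A$ and $\rho\in\N_0$. Let $y=(y_g)$ be a family in $\cL(E)$ with $\|y_g-f_g\|\le2$ for the letters of class at most $n+\rho$, and $\|y_g-f_g\|\le\varepsilon_g$ for the other letters. Then
\[\|w(y)-x\|\le\lambda_n^{2\rho+4}\|w-x\|.\]
\end{Lem}
\begin{proof}
Only the letters of level at most $n$ matter. For $t\in\C^n$ define $y(t)$ by replacing $y_g$ with $f_g+t_m(y_g-f_g)$ whenever $g$ has level $m$ and class at most $n+\rho$. If $|t_m|\le\delta_m:=\lambda_m^{-(\rho+1+n-m)}$ for all $m$, then $\|y(t)_g-f_g\|\le\varepsilon_g$, and so $\|w(y(t))-x\|\le\|w-x\|$.

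The function $t\mapsto w(y(t))-x$ is affine in each variable. By the maximum principle, applied in each variable outside the disc of radius $\delta_m$, its norm at $(1,\ldots,1)$ is at most $\|w-x\|\prod_m\delta_m^{-1}$. Finally, $\lambda_{n-d}=\lambda_n^{2^{-d}}$ and $\sum_{d\ge0}(\rho+1+d)2^{-d}=2\rho+4$.
\end{proof}

Taking $\rho=n$, we see that a polynomial in $W_n$ which vanishes on $Y$ vanishes at all scalar points of the unit polydisc, and hence is zero. So we may regard $(W_n)$ as a filtration in $\fB$.

Let $W_n^\rho\subset W_n$ be the span of the words all of whose letters have class greater than $n+\rho$. The next lemma is our Bernstein inequality.

\begin{Lem}\label{lem_bernstein}
For $n,\rho\in\N_0$ and $w\in W_n^\rho$ we have
\[\|w(f)\|_\rho\le\max\{\lambda_n,\|1\|_\rho\}\,\|w\|.\]
\end{Lem}
\begin{proof}
The assertion is clear if $w$ is a scalar, which is always the case for $\rho\ge n$. We use induction on $n-\rho$. If $w$ is not a scalar, it involves a letter of regularity at least $\rho+1$, so $\|1\|_{\rho+1}\le\lambda_n$ by \eqref{eq_unit}. The inductive hypothesis therefore gives
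\begin{equation}\label{eq_hyp}
\|v(f)\|_{\rho+1}\le\lambda_n\|v\|\qquad\text{for }v\in W_n^{\rho+1}\cup W_{n-1}^{\rho+1}.
\end{equation}

Let $G$ be the set of letters of level at most $n$ and class exactly $n+\rho+1$. Note that $f_g\in U_{\rho+1}$ for $g\in G$. If $g\in G$ has level $m$, let $(b_{g,j})_j$ be an Auerbach basis of the space $W_{m-1}\cap W_n^\rho\subset W_{n-1}^{\rho+1}$. Splitting each word at its leftmost letter from $G$, we write
\begin{equation}\label{eq_split}
w=v_0+\sum_{g\in G}\sum_jv_{g,j}\,g\,b_{g,j}.
\end{equation}
Here $v_0,v_{g,j}\in W_n^{\rho+1}$, and $v_{g,j}$ involves only letters of level higher than that of $g$. There are at most $\dim W_n$ terms in \eqref{eq_split}. We claim that
\begin{equation}\label{eq_coeff}
\|v_0\|\le M,\quad\|v_{g,j}\|\le M,\qquad\text{where }M:=\lambda_n^{2\rho+6}\|w\|.
\end{equation}

Let $y\in Y$. Replacing $y_g$ by $0$ for all $g\in G$ turns $w(y)$ into $v_0(y)$. So the first estimate follows from Lemma \ref{lem_growth}, with $\rho+1$ in place of $\rho$.

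Now fix $g\in G$, of level $m$, and $u\in\cL(E)$ with $\|u\|\le1$. Define $y^\pm$ by replacing $y_g$ with $\pm u$, and $y_{g'}$ with $0$ for all other $g'\in G$ of level at least $m$. The same lemma gives
\[\Big\|\sum_jv_{g,j}(y)\,u\,b_{g,j}(y)\Big\|=\tfrac12\|w(y^+)-w(y^-)\|\le M.\]
Take $u=\psi(\cdot)\xi$. Then, for all unit vectors $\xi,\zeta\in E$ and $\varphi,\psi\in E'$,
\[\Big|\sum_j\varphi(v_{g,j}(y)\xi)\,\psi(b_{g,j}(y)\zeta)\Big|\le M.\]
The polynomials $v_{g,j}$ and $b_{g,j}$ depend on disjoint sets of variables. Taking the supremum over $\psi$, $\zeta$ and the variables of level less than $m$, we obtain
\[\Big\|\sum_j\varphi(v_{g,j}(y)\xi)\,b_{g,j}\Big\|\le M.\]
Since $(b_{g,j})_j$ is an Auerbach basis, $|\varphi(v_{g,j}(y)\xi)|\le M$ for each $j$. This proves \eqref{eq_coeff}.

Evaluating \eqref{eq_split} at $f$ and using (G3), \eqref{eq_hyp} and \eqref{eq_coeff}, we get
\[\|w(f)\|_{\rho+1/2}\le\lambda_n^4\cdot\lambda_n^2M=\lambda_n^{2\rho+12}\|w\|.\]
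Since $\|w(f)\|\le\|w\|$, condition (G1) gives $\|w(f)\|_\rho\le\lambda_n\|w\|$.
\end{proof}

\begin{Prop}\label{prop_module}
Let $S\subset\fB$ be the approximation space of $(W_n)$. Then
\[[xb]_p\le C\|x\|_{p+2}[b]_{2p}\qquad\text{for }x\in A,\ b\in S.\]
Moreover, $A\subset S$ and the inclusion is an embedding.
\end{Prop}
\begin{proof}
Let $x\in U_{p+2}$ and $[b]_{2p}\le1$. For all $n$ beyond a bound depending only on $p$, the letters of level $n$ and regularity $p+1$ are present. By (G2), some linear combination $\ell$ of these letters satisfies
\begin{equation}\label{eq_jackson}
\|x-\ell\|\le\lambda_n^{-p-1}+\lambda_n\cdot\lambda_n^{-p-1}\le2\lambda_n^{-p}.
\end{equation}
Choose $w\in W_{n-1}$ with $\|b-w\|\le\lambda_{n-1}^{-2p}=\lambda_n^{-p}$. Then $\|w\|\le2$, $\ell w\in W_n$ and $\|xb-\ell w\|\le5\lambda_n^{-p}$. For the remaining $n$ we use $\|xb\|\le1$. This proves the estimate. Taking $b=1$, we see that $A\subset S$ continuously.

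Now fix $q$, put $\rho:=q+2$ and $p:=2\rho+8$, and let $x\in A$ satisfy $[x]_p\le1$. Choose $w_n\in W_n$ with $\|w_n-x\|\le\lambda_n^{-p}$. Let $w_n'\in W_n^\rho$ be obtained by substituting $0$ for all letters of class at most $n+\rho$. By Lemma \ref{lem_growth}, $\|w_n'-x\|\le\lambda_n^{-4}$, and so $\|w_n'\|\le2$. By Lemma \ref{lem_bernstein}, the elements $a_n:=w_n'(f)$ satisfy
\[\|x-a_n\|\le\lambda_n^{-4},\qquad\|a_n\|_{q+2}\le2\|1\|_{q+2}\,\lambda_n.\]
Lemma \ref{lem_recover}(ii) now gives $\|x\|_q\le10\|1\|_{q+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_GN}]
The implication (ii)$\Rightarrow$(iii) is trivial. Lemma \ref{lem_nec} gives (ii)$\Rightarrow$(i), and also (iii)$\Rightarrow$(i) in the locally $m$-convex case.

(i)$\Rightarrow$(ii): Let $\fA$ be the completion of $A$ in a dominating $C^*$-norm. It is separable, because $A$ is nuclear. The $C^*$-norm of $\fA^+$ is dominating on $A^+$, so we may assume that $A$ is unital. Represent $\fA$ faithfully and unitally on a Hilbert space $E$ and perform the construction above. Then $\fB$ is a $C^*$-algebra containing $\fA$.

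Take $\omega$ from Lemma \ref{lem_filtration}(iii), and let $\cH$ be the closure of $\bigcup_nW_n$ in the GNS space of $\omega$. By Lemma \ref{lem_filtration}(i) and (ii), $S$ is a dense subspace of $\cH$, and there is an isometry $J\colon\cH\to\ell_2$ with range $\ell_2(I)$ which maps $S$ isomorphically onto $s(I)$. In particular, $J^*$ maps $s$ continuously into $S$.

By Proposition \ref{prop_module}, $AS\subset S$. Hence left multiplication defines a ${}^*$-representation $\pi_0$ of $\fA$ on $\cH$. It is isometric, since $\omega$ is faithful on $\fA$. Put $\pi(x):=J\pi_0(x)J^*$. By the same proposition, for every $q$ there are $p$ and $r$ such that
\[|\pi(x)\xi|_q\le C\|x\|_r|\xi|_p\qquad\text{and}\qquad\|x\|_q\le C|\pi(x)J1|_p\]
for all $x\in A$ and $\xi\in s$. The first inequality, applied to $x$ and $x^*$, shows that $\pi\colon A\to\lstars$ is continuous. The second shows that $\pi$ is an embedding. Its range is complete and hence closed.
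\end{proof}

\section{Locally $m$-convex algebras with the property (DN)}\label{sec_Vogt}

For locally $m$-convex algebras we can use all words instead of the ordered ones. The approximation space then becomes an algebra.

\begin{Th}\label{th_Vogt}
For a locally $m$-convex Fr\'echet algebra $A$ the following assertions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $A$ is nuclear and has the property {\upshape(DN)};
\item $A$ is isomorphic to a closed subalgebra of a locally $m$-convex Fr\'echet algebra $B$ which is isomorphic to $s$ as a Fr\'echet space;
\item $A$ is isomorphic to a closed subalgebra of $\cL(s)$.
\end{enumerate}
If, in addition to {\upshape(i)}, $A$ is a ${}^*$-algebra with a dominating $C^*$-norm, then $B$ can be chosen to be a ${}^*$-algebra with a dominating $C^*$-norm, containing $A$ as a ${}^*$-subalgebra.
\end{Th}

Assume (i). After adjoining a unit, $A$ has a submultiplicative dominating norm with $\|1\|=1$. Thus $A$ acts isometrically and unitally on a Banach space $E_0$, for instance on its completion. Put $E:=\ell_2(E_0)$, so that every finite $\ell_2$-sum $E^{k+1}$ is isometric to $E$ as an $A$-module. Choose a grading consisting of submultiplicative norms, and define the letters, $Y$ and $\fB$ as in Section \ref{sec_GN}.

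A letter of level $m$ has \emph{weight} $\lambda_m\ge16$, and the weight $\wt(v)$ of a word $v$ is the product of the weights of its letters. For $t\ge1$ let $\cP_t$ be the span of the words of weight at most $t$. Let $\cP_t^\rho$ be the span of those among them whose letters all have regularity greater than $\rho$.

We have $\sum_g\wt(g)^{-3}\le\sum_{m\ge1}m\lambda_m^{-2}<1/3$. Hence the sum of $\wt(v)^{-3}$ over all nonempty words is less than $1/2$, and $\dim\cP_t\le t^3$. A polynomial vanishing on $Y$ vanishes on all families of operators, in particular on all families of matrices, so it is zero. In this section we use the filtration $W_n:=\cP_{\lambda_n}$ in $\fB$.

\begin{Lem}\label{lem_all}
\begin{enumerate}[\upshape(i)]
\item Let $w\in\cP_t$ and $x\in A$. If $\|y_g-f_g\|\le2$ for the letters of regularity at most $\rho$, and $\|y_g-f_g\|\le\varepsilon_g$ for the other letters, then $\|w(y)-x\|\le t^{\rho+1}\|w-x\|$.
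\item For $w\in\cP_t^\rho$ we have $\|w(f)\|_\rho\le\max\{t,\|1\|_\rho\}\|w\|$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) For the letters of regularity at most $\rho$, replace $y_g$ by $f_g+z^{\log_2\wt(g)}(y_g-f_g)$. The resulting point $y(z)$ lies in $Y$ for $|z|\le2^{-\rho-1}$, and $w(y(z))-x$ is a polynomial in $z$ of degree at most $\log_2t$. The maximum principle gives the estimate at $z=1$.

(ii) Fix $T$. We prove the assertion for all $t\le T$ by downward induction on $\rho$. It is clear for scalars, and $\cP_T^\rho=\C1$ for large $\rho$. If $w$ is not a scalar, then $t\ge\max\{16,\|1\|_{\rho+1}\}$ by \eqref{eq_unit}.

Let $Q$ be the unital algebra generated by the letters of regularity greater than $\rho+1$. Orthogonalize its words, in order of increasing weight, with respect to the seminorm $h$ of Lemma \ref{lem_filtration}(iii), and normalize them in $\fB$. We get a basis $(b_v)$ of $Q$, indexed by words, with $b_1=1$, $\|b_v\|=1$ and $b_v\in\cP^{\rho+1}_{\wt(v)}$. For $v\ne1$ there is $n$ with $\wt(v)\le\lambda_n\le\wt(v)^2$. So the coefficient functionals on $Q$ satisfy
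\[\|b_v'\|\le h(b_v)^{-1}\le2\wt(v)^{10},\]
and this holds for $v=1$ too. By the inductive hypothesis and \eqref{eq_unit}, $\|b_v(f)\|_{\rho+1}\le\wt(v)$ for $v\ne1$.

The space $\cP_t^\rho$ has a basis consisting of the products
\begin{equation}\label{eq_products}
b_{v_0}g_1b_{v_1}\cdots g_kb_{v_k},\qquad k\ge0,\quad\wt(v_0g_1v_1\cdots g_kv_k)\le t,
\end{equation}
where the letters $g_l$ have regularity $\rho+1$. By submultiplicativity, omitting the factors equal to $1$, the value of each product at $f$ lies in $tU_{\rho+1}$.

Fix $g_1,\ldots,g_k$, and let $\alpha_{v_0\ldots v_k}$ be the corresponding coefficients of $w$. Take $y^0,\ldots,y^k\in Y$ and contractions $u_1,\ldots,u_k\in\cL(E)$. We define operators $y_g$ on $E^{k+1}\cong E$ as follows. For $g$ of regularity greater than $\rho+1$, put $y_g:=\operatorname{diag}(y_g^0,\ldots,y_g^k)$. For $g$ of regularity $\rho+1$, let $y_g$ have the entry $u_l$ at the place $(l-1,l)$ whenever $g_l=g$, and zeros elsewhere; this is a contraction. Looking at the $(0,k)$ entry of $w(y)$ and using (i), we obtain
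\[\Big\|\sum\alpha_{v_0\ldots v_k}\,b_{v_0}(y^0)u_1b_{v_1}(y^1)\cdots u_kb_{v_k}(y^k)\Big\|\le t^{\rho+2}\|w\|.\]
With $u_l$ of rank one this gives
\[\Big|\sum\alpha_{v_0\ldots v_k}\,\chi_0(b_{v_0})\cdots\chi_k(b_{v_k})\Big|\le t^{\rho+2}\|w\|\]
for all functionals of the form $\chi_l(b)=\varphi_l(b(y^l)\xi_l)$ with $\|\varphi_l\|,\|\xi_l\|\le1$. These functionals are norming for $Q$. Hence the inequality extends, one variable at a time, to all $\chi_l\in Q'$ of norm at most one. Taking multiples of the $b'_{v_l}$ and using $16^k\le t$, we get
\[|\alpha_{v_0\ldots v_k}|\le2^{k+1}t^{10}\,t^{\rho+2}\|w\|\le t^{\rho+13}\|w\|.\]
There are at most $t^3$ products \eqref{eq_products}. Therefore $\|w(f)\|_{\rho+1}\le t^{\rho+17}\|w\|$, and (G1) completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_Vogt}]
For (ii)$\Rightarrow$(iii), let $B$ act on $B^+\cong s$ by left multiplication. The implication (iii)$\Rightarrow$(i) is Lemma \ref{lem_nec}(i).

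(i)$\Rightarrow$(ii): Let $S$ be the approximation space of $(W_n)$. For $b\in S$ put
\[\nu_p(b):=\inf\Big\{\sum_jt_j^p\|w_j\|:\ b=\sum_jw_j\text{ in }\fB,\ w_j\in\cP_{t_j}\Big\}.\]
Then $[b]_p\le2\nu_p(b)$, and a telescoping sum gives $\nu_p(b)\le C[b]_{2p+1}$. Since $\cP_t\cP_{t'}\subset\cP_{tt'}$, the space $S$ is an algebra and the norms $\nu_p$ are submultiplicative.

By \eqref{eq_jackson}, $A\subset S$ continuously. The last paragraph of the proof of Proposition \ref{prop_module} shows that this inclusion is an embedding. We only have to substitute $0$ for the letters of regularity at most $\rho$, and use Lemma \ref{lem_all} in place of Lemmas \ref{lem_growth} and \ref{lem_bernstein}.

By Lemma \ref{lem_filtration}, $S\cong s(I)$ as Fr\'echet spaces for some $I\subset\N$. Put $B:=S\times s$, where $s$ has pointwise multiplication. If $I$ and $\N$ are merged into one non-decreasing sequence, its $k$-th term lies between $k/2$ and $k$. Hence $B\cong s$ as Fr\'echet spaces.

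For the last assertion, start with the dominating $C^*$-norm and a Hilbert space $E_0$. We may take all $f_g$ self-adjoint: when constructing the grading, apply \eqref{eq_width} with $\lfloor k/2\rfloor$ elements and a ${}^*$-invariant seminorm, and split these elements into real and imaginary parts. Let $Y_{\mathrm{sa}}$ be the set of self-adjoint families in $Y$.

Each $y\in Y$ has the form $f+a+ia'$, where $f+(z_1a+z_2a')/2\in Y_{\mathrm{sa}}$ for $z_1,z_2\in[-1,1]$. A polynomial $w\in\cP_t$ has degree $k\le\log_{16}t$. The Bernstein--Walsh inequality for $[-1,1]$, at the points $z_1=2$ and $z_2=2i$, gives
\[\|w\|\le(2+\sqrt3)^k(2+\sqrt5)^k\sup_{y\in Y_{\mathrm{sa}}}\|w(y)\|\le t\sup_{y\in Y_{\mathrm{sa}}}\|w(y)\|.\]
By Lemma \ref{lem_filtration}(ii), restriction identifies $S$ with the approximation space of $(W_n)$ in the $C^*$-algebra $\ell_\infty(Y_{\mathrm{sa}},\cL(E))$. There each $W_n$ is self-adjoint. So $S$ is a ${}^*$-algebra with a dominating $C^*$-norm, and the same holds for $B$.
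\end{proof}

We close with an algebra which has no property $(\Omega)$, so that the embedding theorem of \cite{C4} does not apply to it.

\begin{Exam}
Let $u,v$ be the unitary generators of a rotation $C^*$-algebra. Let $A$ consist of all $x=\sum_{k\in\Z^2}x_ku^{k_1}v^{k_2}$ such that
\[\|x\|_q:=\sum_k|x_k|a_{k,q}<\infty\quad\text{for all }q\ge2,\qquad a_{k,q}:=\exp\big(|k|^{1-1/q}\big).\]
This is the intersection of the non-quasianalytic Gevrey classes on a noncommutative torus. It is a nuclear locally $m$-convex ${}^*$-algebra. Since $|x_k|\le\|x\|$, the Cauchy--Schwarz inequality gives
\[\|x\|_q^2\le\|x\|\,\|x\|_{q+1}\sum_ka_{k,q}^2\,a_{k,q+1}^{-1},\]
so the $C^*$-norm is dominating. The property $(\Omega)$ would require that for every $p$ there be $q$ such that, for every $r$, we have $a_{k,p}^{1-\theta}a_{k,r}^\theta\le Ca_{k,q}$ with some $\theta\in(0,1)$. This fails for $r>q$. Nevertheless, by Theorems \ref{th_GN} and \ref{th_Vogt}, $A$ is isomorphic to a closed ${}^*$-subalgebra of $\lstars$, and also to a closed ${}^*$-subalgebra of a Fr\'echet ${}^*$-algebra whose underlying space is $s$.
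\end{Exam}

\begin{thebibliography}{99}
\bibitem{Al} J.~C. Alexander, \emph{Compact Banach algebras}, Proc. London Math. Soc. (3) \textbf{18} (1968), 1--18.
\bibitem{C1} T. Cia\'s, \emph{On the algebra of smooth operators}, Studia Math. \textbf{218} (2013), 145--166.
\bibitem{C2} T. Cia\'s, \emph{Commutative subalgebras of the algebra of smooth operators}, arXiv preprint, 2015.
\bibitem{C3} T. Cia\'s, \emph{Characterization of commutative algebras embedded into the algebra of smooth operators}, arXiv:2103.03001.
\bibitem{C4} T. Cia\'s, \emph{Fr\'echet algebras with a dominating Hilbert algebra norm}, preprint.
\bibitem{CP} T. Cia\'s, K. Piszczek, \emph{The multiplier algebra of the noncommutative Schwartz space}, Banach J. Math. Anal. \textbf{11} (2017), 615--635.
\bibitem{Dom} P. Doma\'nski, \emph{Algebra of smooth operators}, unpublished notes.
\bibitem{DK} A.~K. Dronov, V.~M. Kaplitskii, \emph{On the existence of a basis in a complemented subspace of a nuclear K\"othe space from class $(d_1)$}, Sb. Math. \textbf{209} (2018), 1463--1481.
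\bibitem{KV} D.~S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, \emph{Foundations of Free Noncommutative Function Theory}, Amer. Math. Soc., Providence, 2014.
\bibitem{MeV} R. Meise, D. Vogt, \emph{Introduction to Functional Analysis}, Oxford University Press, 1997.
\bibitem{Sch} K. Schm\"udgen, \emph{Unbounded Operator Algebras and Representation Theory}, Birkh\"auser, Basel, 1990.
\bibitem{V1} D. Vogt, \emph{Charakterisierung der Unterr\"aume von $s$}, Math. Z. \textbf{155} (1977), 109--117.
\bibitem{V2} D. Vogt, \emph{Unitary endomorphisms of power series spaces}, preprint.
\bibitem{V3} D. Vogt, \emph{Expos\'e on a paper of Dronov and Kaplitzkii}, arXiv:2003.01072.
\end{thebibliography}

\end{document}
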